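# A short proof of Pankavich's scattering theorem for the Vlasov–Poisson system in dimension $d\ge4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankavich proved that a large solution of the repulsive Vlasov–Poisson system in dimension $d\ge4$ scatters, with self-similar profiles for its field and densities, once its field satisfies a weak decay condition. We give a self-contained proof from two splittings of the Coulomb kernel, an energy inequality, and two scalar linear differential inequalities. The proof also improves the convergence rate of the field and determines the exact convergence rate of the distribution function.

## 1. Results

Let $d\ge4$, $c_d=1/|S^{d-1}|$ and $K(x)=c_d\,x/|x|^d$. Consider
$$
\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho,\qquad \rho=\int f\,dv .
$$
We start the clock at $t=\alpha\ge0$, so our $t$ is the $t+\alpha$ of [P]. The datum $f(\alpha)=f_0\ge0$ lies in $C^1\cap L^1\cap L^\infty$. Solutions are classical: $f$ is $C^1$, $E$ and $\nabla_xE$ are continuous, and $E$ is bounded on bounded time intervals. Put
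$$
M_k(t)=\iint|x-tv|^kf\,dx\,dv,\qquad F=\int f\,dx,\qquad j=\int vf\,dv,\qquad \langle y\rangle=\sqrt{1+|y|^2}.
$$
Constants in $\lesssim$ are independent of time and of the phase-space variables.

**Theorem 1 (decay).** *Let $f$ be a global solution with $M_n(\alpha)<\infty$ for some $n>d(d-1)$. Assume that*
$$
\|E(t)\|_\infty\lesssim t^{-a}\quad\text{for some } a>\tilde a:=\frac{d^2-d-4}{d^2-2d-2}.\tag{A}
$$
*Then $\|E(t)\|_\infty\lesssim t^{1-d}$, and $M_k(t)\lesssim1$ for $0\le k\le n$.*

**Theorem 2 (asymptotics).** *Assume in addition that*
$$
\langle x-\alpha v\rangle^pf_0\in W^{1,\infty}\quad\text{for some }p>d+1.\tag{H}
$$
*Then there are bounded, integrable, Lipschitz functions $f_\infty(y,v)$ and $F_\infty(v)=\int f_\infty\,dy$ such that, with $E_\infty=K*F_\infty$:*

**(a)** $\;|F(t,v)-F_\infty(v)|\lesssim t^{2-d}$;

**(b)** $\;|t^{d-1}E(t,tq)-E_\infty(q)|+|t^d\rho(t,tq)-F_\infty(q)|+\langle q\rangle^{-1}|t^dj(t,tq)-qF_\infty(q)|\lesssim t^{-1}$;

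**(c)** $\;|f(t,y+tv,v)-f_\infty(y,v)|\lesssim t^{3-d}\langle y\rangle^{-p}$;

**(d)** $\;\big|f\big(t,\,y+tv+\tfrac{t^{3-d}}{d-3}E_\infty(v),\,v\big)-f_\infty(y,v)\big|\lesssim t^{2-d}$.

The proofs in [P] are written for $\alpha>0$ and take short-time control as known when $\alpha=0$ [P, Remark 1.4]. We make this convention explicit: in Theorem 2 with $\alpha=0$, the solution is assumed to have $\nabla_xE$ bounded near $t=0$.

### Previous results

These are Theorems 1.1 and 1.2 of Pankavich [P], with two differences.

* The rate for the field in [P] is $t^{-(d-1)/d}$. Remark 1.2 there indicates how to get $t^{-1}$ under an extra decay assumption in $v$. We need no such assumption.
* Theorem 1.2(c) of the arXiv version of [P] states the rate $t^{2-d}$ along free trajectories, while its proof (Lemma 3.7) gives $t^{3-d}$. Section 6 shows that the stated rate is false for every nonzero solution and that $t^{3-d}$ is exact. Part (d) recovers $t^{2-d}$ after a vanishing shift.

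I know of no other proof of these large-data theorems. For small data, decay was proved in [BD, HRV, Sm], and simple proofs of three-dimensional modified scattering are in [IPWW, FOPW]. A recent preprint [K] proves global existence for $C_c^1$ data when $d=4$, using compensated integrability. It does not cover the Coulomb force for $d\ge5$, and we do not use it.

### What is new

The proof in [P] has thirteen lemmas, a corollary, and an iteration on decay exponents. Ours has two lemmas. There are three simplifications.

1. **One weighted bound for the field.** Lemma 3, with a weight that moves outward with the particles, replaces Lemmas 2.3, 2.4, 2.6, 2.7 and Corollary 2.5 of [P]. There is no interpolation of densities or moments, and no differential inequality for $M_n$.
2. **No iteration on exponents.** A geometric mean of that bound and (A) is a linear differential inequality. Its coefficient is integrable exactly when $a>\tilde a$.
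3. **No differentiation of the Vlasov equation.** Comparing two characteristics gives one more scalar linear inequality. This replaces the weighted equations for the distribution and its derivatives, and their coupled logarithmic Gronwall argument.

Several ingredients are borrowed. The variables of Section 2 come from [IPWW, FOPW]. The energy inequality is due to Illner–Rein [IR] and Perthame [Pe], and to [P] for $d\ge4$. Velocity-dependent cutoff radii appear in Schaeffer [Sc]. The logarithmic kernel bound goes back to Batt [B]. The integration by parts for (a) is from [IPWW, P], and controlling the field through the motion of $x/t$ is from [FOPW]. The shift in (d) is the analogue of the three-dimensional logarithmic correction; see [ST, Remark 1.13] for related expansions. Everything we use from these sources is proved below.

## 2. Self-similar variables

Assume $\alpha>0$; the case $\alpha=0$ is treated at the end of Section 4. Set $g(t,y,v)=f(t,y+tv,v)$ and
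$$
\sigma(t,q)=t^d\rho(t,tq)=\int g\Big(t,y,q-\frac yt\Big)dy,\qquad 
\mathcal E(t,q)=t^{d-1}E(t,tq)=(K*\sigma(t))(q).\tag{1}
$$
For a characteristic $(X,V)$, let $Y=X-tV$ and $Q=X/t=V+Y/t$. Then
$$
\dot Y=-t^{2-d}\mathcal E(t,Q),\qquad \dot V=t^{1-d}\mathcal E(t,Q),\qquad \dot Q=-t^{-2}Y.\tag{2}
$$
The flow of $Z=(Y,V)$ preserves volume, and $g$ is constant along it. Label characteristics by their initial points and let $d\mu=f_0\,dx\,dv$. Then $g(t)$ and $\sigma(t)$ are the densities of the images of $\mu$ under $Z(t)$ and $Q(t)$. In particular $M_k=\int|Y|^kd\mu$. Finally,
$$
|Y(t)-Y(\alpha)|\le P(t):=1+\int_\alpha^ts\|E(s)\|_\infty\,ds.\tag{3}
$$

## 3. Proof of Theorem 1

**Lemma 3.** *For every measurable, almost everywhere positive weight $w(y)$,*
$$
\big\||K|*\sigma(t)\big\|_\infty\le C_d\Big(\int w(Y(t))\,d\mu\Big)^{\frac1d}\Big(\|f_0\|_\infty\int w^{-\frac1{d-1}}dy\Big)^{\frac{d-1}d}.
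$$

*Proof.* We have $(|K|*\sigma)(q)=\iint|K(q-v-y/t)|\,g\,dv\,dy$. Split the integral at $|q-v-y/t|=\lambda w(y)^{-1/(d-1)}$. In the inner region use $g\le\|f_0\|_\infty$ and $\int_{|z|<r}|K|=r$. In the outer region use $|K|\le c_d\lambda^{1-d}w(y)$. The total is at most
$$
\lambda\|f_0\|_\infty\int w^{-\frac1{d-1}}dy+c_d\lambda^{1-d}\int w(Y)\,d\mu .
$$
Optimize in $\lambda>0$. ∎

**Step 1: $M_2$ is bounded.** Let $G(q)=c_d|q|^{2-d}/(d-2)$, so that $\nabla G=-K$. Let $W(t)=\iint G(Q-\tilde Q)\,d\mu\,d\tilde\mu\ge0$, where the integral is over pairs of characteristics. By (2) and the oddness of $K$,
$$
W'=2t^{-2}\int\mathcal E(t,Q)\cdot Y\,d\mu,\qquad M_2'=-2t^{2-d}\int\mathcal E(t,Q)\cdot Y\,d\mu.
$$
Hence $(M_2+t^{4-d}W)'=(4-d)t^{3-d}W\le0$, and $M_2\lesssim1$.

To justify this computation, note that on bounded time intervals $M_n$ is bounded by (3). So is $|K|*\sigma$, by Lemma 3 with $w=1+|y|^n$. Thus $W$ is finite, since $G\lesssim1+|K|$. The integrated formula for $W'$ follows by replacing $|q|^2$ with $|q|^2+\eta$ in $G$ and letting $\eta\to0$; the regularized gradients are dominated by $|K|$.

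**Step 2: $P$ controls the field.** Fix $t$ and take
$$
w(y)=|y|^2+(|y|-P(t))_+^n .
$$
By (3) and Step 1, $\int w(Y(t))\,d\mu\le M_2(t)+M_n(\alpha)\lesssim1$. Since $n>d(d-1)$ and $P\ge1$,
$$
\int w^{-\frac1{d-1}}dy\le\int_{|y|\le2P}|y|^{-\frac2{d-1}}dy+\int_{|y|>2P}\Big(\frac{|y|}2\Big)^{-\frac n{d-1}}dy\lesssim P^{d-\frac2{d-1}}.
$$
Lemma 3 gives $\|\mathcal E(t)\|_\infty\lesssim P^\beta$, where $\beta=d-1-2/d>1$.

**Step 3: $P$ is bounded.** Step 2 says that $P'\lesssim t^{2-d}P^\beta$, and (A) says that $P'\lesssim t^{1-a}$. Their geometric mean, with weights $1/\beta$ and $1-1/\beta$, is
$$
P'\lesssim t^{-\kappa}P,\qquad 
\kappa=\frac{d-2+(a-1)(\beta-1)}{\beta}=1+\Big(1-\frac1\beta\Big)(a-\tilde a)>1.
$$
Here we used $(\tilde a-1)(\beta-1)=1-2/d$. Therefore $P\lesssim1$. Step 2 now gives $\|\mathcal E(t)\|_\infty\lesssim1$, and (3) gives $M_k\lesssim1$ for $0\le k\le n$. ∎

## 4. Proof of Theorem 2

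For $0<r\le1$, let $K_r(q)=c_d\,q/\max(|q|,r)^d$. Then
$$
\|K-K_r\|_1\le r,\qquad|\nabla K_r(q)|\lesssim\max(|q|,r)^{-d}.\tag{4}
$$

**Lemma 4.** *If (H) holds and $P$ is bounded, then $g+|\nabla_{y,v}g|\lesssim\langle y\rangle^{-p}$ and $\sigma+|\nabla_q\mathcal E|\lesssim1$.*

*Proof.* Hypothesis (H) is the first bound at $t=\alpha$. Since $Y$ moves a bounded distance, $g\lesssim\langle y\rangle^{-p}$ for all $t$. Thus $\sigma(t)$ is bounded in $L^1\cap L^\infty$.

Fix $\delta>0$ and put
$$
[\phi]=\sup_{q\neq\tilde q}\frac{|\phi(q)-\phi(\tilde q)|}{|q-\tilde q|+\delta},\qquad L(t)=\int_\alpha^ts^{2-d}[\mathcal E(s)]\,ds.
$$
The parameter $\delta$ only serves to make $L$ finite a priori, and no constant will depend on it.

By (2), two characteristics satisfy $|\frac{d}{dt}(Z-\tilde Z)|\le Ct^{2-d}[\mathcal E]\,(|Z-\tilde Z|+\delta)$. Hence
$$
|Z(\alpha)-\tilde Z(\alpha)|\le e^{CL(t)}\big(|Z(t)-\tilde Z(t)|+\delta\big).
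$$
Suppose that at time $t$ they pass through $z=(y,v)$ and $\tilde z=(\tilde y,\tilde v)$, with $|y-\tilde y|\le1$. On the segment joining their initial points, the first component stays within a bounded distance of $y$. The mean value theorem for $g(\alpha)$ therefore gives
$$
|g(t,z)-g(t,\tilde z)|\lesssim e^{CL(t)}\langle y\rangle^{-p}\,(|z-\tilde z|+\delta).\tag{5}
$$
Taking $\tilde y=y$ and using (1), we get $[\sigma]\lesssim e^{CL}$. Now (4), with $r=e^{-CL}$, yields
$$
[K*\sigma]\le r[\sigma]+\big\||\nabla K_r|*\sigma\big\|_\infty
\lesssim re^{CL}+\Big(1+\log\frac1r\Big)\|\sigma\|_\infty+\|\sigma\|_1\lesssim1+L.\tag{6}
$$
Thus $L'\lesssim t^{2-d}(1+L)$, and $L\lesssim1$ because $d\ge4$. Let $\delta\to0$ in (5) and (6). ∎

By Section 3, $P$ and $\mathcal E$ are bounded, so Lemma 4 applies. With $\mathcal E$ evaluated at $(t,v+y/t)$, the Vlasov equation reads
$$
\partial_tg=t^{2-d}\,\mathcal E\cdot\nabla_yg-t^{1-d}\,\mathcal E\cdot\nabla_vg.\tag{7}
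$$

**Proof of (c).** By (7), $|\partial_tg|\lesssim t^{2-d}\langle y\rangle^{-p}$. Integrating from $t$ to $\infty$ gives a limit $f_\infty$ and the estimate (c). It follows that $F=\int g\,dy\to F_\infty$. Both limits are bounded and Lipschitz by Lemma 4, and integrable by Fatou's lemma.

**Proof of (a).** Integrate (7) in $y$, and integrate the first term by parts. Since $\operatorname{div}_y\mathcal E(t,v+y/t)=t^{-1}\sigma(t,v+y/t)$,
$$
\partial_tF=-t^{1-d}\int(\sigma g+\mathcal E\cdot\nabla_vg)\,dy=O(t^{1-d}).
$$
Integrate from $t$ to $\infty$.

**Proof of (b).** By (1), Lemma 4 and $p>d+1$,
$$
|\sigma(t,q)-F(t,q)|\lesssim t^{-1}\int|y|\langle y\rangle^{-p}dy\lesssim t^{-1}.
$$
Together with (a), this proves the estimate for $\rho$. The estimate for $j$ follows from
$$
t^dj(t,tq)=\int\Big(q-\frac yt\Big)\,g\Big(t,y,q-\frac yt\Big)dy=q\,\sigma(t,q)+O(t^{-1}).
$$

For the field, note that $K-K_1\in L^1$, that $K_1$ is Lipschitz, and that $(K_1*\sigma)(q)=\int K_1(q-Q)\,d\mu$. So if $\sigma,\tilde\sigma$ are the densities of the images of $\mu$ under maps $Q,\tilde Q$, then
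$$
\|K*\sigma-K*\tilde\sigma\|_\infty\lesssim\|\sigma-\tilde\sigma\|_\infty+\int|Q-\tilde Q|\,d\mu.\tag{8}
$$
Since $\int|\dot Q|\,d\mu=t^{-2}M_1\lesssim t^{-2}$, this gives $\|\mathcal E(t)-\mathcal E(s)\|_\infty\lesssim t^{-1}$ for $s>t$. As $s\to\infty$, $\sigma(s)$ stays bounded in $L^1$ and tends to $F_\infty$ in $L^\infty$, hence also in $L^2$. Because $K\in L^1+L^2$, we get $\mathcal E(s)\to E_\infty$, which proves (b).

**Proof of (d).** Let $y_t=y+\frac{t^{3-d}}{d-3}E_\infty(v)$. By (7),
$$
\frac d{dt}g(t,y_t,v)=t^{2-d}\Big(\mathcal E\big(t,v+\tfrac{y_t}t\big)-E_\infty(v)\Big)\cdot\nabla_yg-t^{1-d}\,\mathcal E\cdot\nabla_vg.
$$
The bracket is $O(\langle y_t\rangle/t)$ by (b) and Lemma 4, and $|\nabla g|\lesssim\langle y_t\rangle^{-p}$. So the right side is $O(t^{1-d})$. Integrate from $t$ to $\infty$.

**The case $\alpha=0$.** On a short interval $[0,\tau]$ the field $E$ is bounded, so $Y$ moves a bounded distance and $M_n$ is bounded. In Theorem 2, $\nabla_xE$ is bounded there too, so the flow of $Z$ is bi-Lipschitz and $g+|\nabla g|\lesssim\langle y\rangle^{-p}$ persists. These bounds give all the claims for $0<t\le\tau$. For $t\ge\tau$, apply the case $\alpha=\tau$. ∎

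This completes the proof of the main theorems. The remaining sections are supplements.

## 5. Small data

The same estimates give the small-data result [P, Theorem 1.3], including existence.

**Theorem 5.** *Let $\alpha>0$, $n>d(d-1)$ and $B>0$. There are $\varepsilon_0(d,n,\alpha,B)>0$ and $C_0(d,n,B)$ with the following property. Suppose that (H) holds, that $\|f_0\|_1,\|f_0\|_\infty\le B$, and that $M_n(\alpha)\le\varepsilon$ with $0<\varepsilon\le\varepsilon_0$. Then there is a unique global solution, and*
$$
M_n(t)\le2\varepsilon,\qquad\|E(t)\|_\infty\le C_0\,\varepsilon^{\frac{d-1}n}t^{1-d}.
$$
*In particular, Theorem 2 applies.*

Since $n>d(d-1)$, the exponent $\frac{d-1}n$ exceeds the exponent $\frac{(d-2)(d+1)}{d(n-2)}$ of [P]. The statement in [P] omits the dependence of $\varepsilon_0$ on $B$. Section 6 shows that it is necessary.

*Proof.* Let $\mathcal E_0=0$. Transport $g(\alpha)$ by the flow (2) of $\mathcal E_k$ to obtain $g_k$ and $\sigma_k$, and set $\mathcal E_{k+1}=K*\sigma_k$. Lemma 3 and estimate (6) use only transport, not the relation $\mathcal E=K*\sigma$, so they apply to the iterates. Each $\sigma_k$ is jointly continuous and bounded in $L^1\cap L^\infty$, so its convolution with any kernel in $L^1+L^2$ is jointly continuous.

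*Uniform bounds.* If $M_n[g_k]\le2\varepsilon$, Lemma 3 with $w=\varepsilon+|y|^n$ gives $\|\mathcal E_{k+1}\|_\infty\le C_0\varepsilon^{(d-1)/n}$. For small $\varepsilon_0$, Minkowski's inequality then gives
$$
M_n[g_{k+1}]^{1/n}\le\varepsilon^{1/n}+B^{1/n}\alpha^{3-d}C_0\,\varepsilon^{(d-1)/n}\le(2\varepsilon)^{1/n}.
$$
So both bounds hold for all $k$. Estimate (6) with $\delta=0$ gives $[\mathcal E_{k+1}]\le C_1(1+L_k)$. By induction, $1+L_k(t)\le\exp(C_1\int_\alpha^ts^{2-d}ds)$. Thus the $\mathcal E_k$ are uniformly Lipschitz in $q$.

*Convergence.* Put $u_k(t)=\|\mathcal E_{k+1}(t)-\mathcal E_k(t)\|_\infty$ and $U_k(t)=\int_\alpha^ts^{2-d}u_k\,ds$. By Gronwall's inequality, the flow maps of these two fields differ by $O(U_k)$, and so do their inverses. As in (5), $|g_{k+1}-g_k|\lesssim\langle y\rangle^{-p}U_k$. Then (8) gives $u_{k+1}\lesssim U_k$, so $u_k\le C^{k+1}/k!$.

Hence $\mathcal E_k$ converges uniformly to a field $\mathcal E$, and the bounds above persist. The same comparison shows that $\mathcal E=K*\sigma$. It also gives uniqueness, since Lemma 4 applies to any solution on a compact time interval.

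*Regularity.* Since $\sigma$ is uniformly Lipschitz in $q$, the continuous functions $\nabla K_r*\sigma$ converge uniformly to $\nabla\mathcal E$ as $r\to0$. So $\nabla\mathcal E$ is continuous, and the flow and $f$ are $C^1$. ∎

## 6. The two corrections are necessary

**The rate in (c) is exact.** We claim that, under the hypotheses of Theorem 2,
$$
\liminf_{t\to\infty}\,t^{d-3}\|g(t)-f_\infty\|_\infty>0\quad\text{unless } f_0=0 .
$$
Suppose the lower limit is zero. By (d), there are $\theta_k\downarrow0$ such that
$$
f_\infty(y+\theta_kE_\infty(v),v)-f_\infty(y,v)=o(\theta_k)
$$
uniformly in $(y,v)$. Adding $\lfloor s/\theta_k\rfloor$ such increments and letting $k\to\infty$ gives $f_\infty(y+sE_\infty(v),v)=f_\infty(y,v)$ for all $s>0$.

Since $f_\infty$ decays in $y$, it vanishes wherever $E_\infty(v)\ne0$. So $E_\infty=0$ on the open set $\{F_\infty>0\}$. But $F_\infty=\operatorname{div}E_\infty$, so this set is empty and $f_\infty=0$. Finally, $\|f_0\|_\infty=\|g(t)\|_\infty\to0$.

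**The threshold $\varepsilon_0$ must depend on $B$.** The scaling $f\mapsto\lambda^df(t,\lambda x,\lambda v)$ preserves solutions and multiplies $M_n$ by $\lambda^{-d-n}$. A threshold independent of $B$ would therefore give a global solution with $M_n(t)\le2M_n(\alpha)$ for every nonnegative $f_0\in C_c^\infty$.

Take $f_0=N\phi$, with $\phi\neq0$ fixed and $N$ large. On $[\alpha,2\alpha]$, Hölder's inequality and (2) would give $\int(|Y|^2+|Q|^2)\,d\mu\lesssim N$, with constants independent of $N$. Jensen's inequality then gives $W\gtrsim N^2$. On the other hand, by (2) and symmetry,
$$
\frac d{dt}\int Q\cdot Y\,d\mu=-t^{-2}M_2-\frac{d-2}2\,t^{2-d}\,W.
$$
Integrating over $[\alpha,2\alpha]$ yields $N^2\lesssim N$, a contradiction.
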